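# A short proof of the mixed hook-length formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two evaluation modules over degenerate affine Hecke algebras, labelled by partitions $\lambda$ and $\mu$, induce a module $W$ carrying an operator $J$ built from the Yang $R$-matrix. Nazarov expressed the eigenvalues of $J$ on certain multiplicity-free components of $W$ as products over the boxes of $\lambda$. We prove his formulas in full generality by following a single coefficient of a highest weight vector: each box multiplies this coefficient by the required linear factor. The proof uses neither the fusion procedure nor Young bases for skew diagrams. The mixed and the ordinary hook-length formulas follow.

&nbsp;

Write $\sigma_{pq}$ for the transposition of $p$ and $q$. The degenerate affine Hecke algebra $H_l$ of Drinfeld [D] is obtained by adjoining commuting generators $x_1,\dots,x_l$ to $\mathbb CS_l$. They satisfy $x_{p+1}\sigma_{p,p+1}=\sigma_{p,p+1}x_p+1$, and $x_q$ commutes with $\sigma_{p,p+1}$ for $q\ne p,p+1$. For a partition $\lambda$ of $l$, the irreducible $\mathbb CS_l$-module $V_\lambda$ extends to an $H_l$-module $V_\lambda(z)$ on which $x_1$ acts as a given number $z$.

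Let $\mu$ be a partition of $m$, and suppose that $u=z-w$ is not an integer. Inducing $V_\lambda(z)\otimes V_\mu(w)$ to $H_{l+m}$ gives a module $W$. The intertwiner exchanging the two factors yields an operator $J:W\to W$ commuting with $S_{l+m}$; its explicit definition is recalled in §2. If $V_\nu$ occurs in $W$ exactly once, then $J$ acts on it by a number $r_\nu(z,w)$.

The main theorem of Nazarov's paper [N2] evaluates this number whenever $\nu$ arises by adding the rows of $\lambda$, in any order, to distinct rows of $\mu$. It is Theorem 1 below, and Theorem 2 is its analogue for columns. With primes denoting conjugate partitions, the two theorems give the *mixed hook-length formula* of [N2].

**Corollary:**
$$
\frac{r_{\lambda+\mu}(z,w)}{r_{(\lambda'+\mu')'}(z,w)}
=\prod_{(i,j)\in\lambda\cap\mu}
\frac{z-w-\lambda'_j-\mu_i+i+j-1}{z-w+\lambda_i+\mu'_j-i-j+1}\,.
$$

The proof of Theorem 1 in [N2] rests on Cherednik's fusion procedure [C], as developed in [N1]. It constructs a special standard tableau and uses a cyclicity result from [C] to show that the corresponding Young vector survives antisymmetrization. It then reduces to the case of one column, which is treated with another chain of subgroups. The $q$-analogue [N3] is also built on the fusion procedure, and Grime [G, Chapter 4] uses a variant of that procedure to study further eigenvalues.

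Our proof has two steps. In §2 we replace the product defining $J$ by a sum of permutations whose symmetry is evident. In §§3–4 we apply this sum to a highest weight vector, one box at a time, and read off one coefficient. The coefficient is indexed by a filling of $\lambda$ that *decreases* down every column. With this choice each unwanted term is either zero or minus the coefficient itself. The calculation needs only the textbook facts listed in §1.

Several ingredients have known sources. The use of the column tableau and its antisymmetry is taken from [N2], as is the deduction of Theorem 2 from Theorem 1. Proposition 1 is a version with a parameter of the higher Capelli identity of Okounkov [O] and Nazarov [N1]; compare Molev's inductive proof [Mo1]. Identity (6) is essentially [N1, Proposition 2.12], and we prove it by an induction in the manner of [Mo2]. Proposition 3 is a form of the standard calculation behind the functor of Cherednik and Arakawa–Suzuki; see [AS] and the survey [KN]. All of these are proved here. Our contribution is to combine the symmetric sum (3) with the decreasing filling, which gives the scalar recursion (10).

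&nbsp;

**§1.** We begin with the classical facts to be used. Let $\Lambda$ be a standard tableau of shape $\lambda$. If $p$ occupies its box $(i,j)$, put $c_p=j-i$. Let $v_\Lambda\in V_\lambda$ be the corresponding vector of Young's orthonormal basis, and set
$$
F_\Lambda=\sum_{\sigma\in S_l}\langle v_\Lambda,\sigma v_\Lambda\rangle\,\sigma .
$$
Up to a non-zero factor, $F_\Lambda$ is a diagonal matrix unit in the simple ideal of $\mathbb CS_l$ attached to $\lambda$. By the theorem of Jucys [J],
$$
F_\Lambda X_p=c_pF_\Lambda,\qquad\text{where}\quad X_p=\sigma_{1p}+\dots+\sigma_{p-1,p}. \tag{1}
$$
By Young's orthogonal form [JK], $F_\Lambda\sigma_{p,p+1}=-F_\Lambda$ if $p$ and $p+1$ share a column. The *column tableau* is filled with $1,\dots,l$ down successive columns, from left to right. For this tableau we therefore have
$$
F_\Lambda\sigma_{pq}=-F_\Lambda\quad\text{whenever $p\neq q$ share a column.} \tag{2}
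$$

Let $U=\mathbb C^N$ have basis $e_1,\dots,e_N$, with weights $\varepsilon_1,\dots,\varepsilon_N$. Let $E_{ab}\in\mathfrak{gl}_N$ be the matrix units. A vector is *singular* if it is killed by all $E_{ab}$ with $a<b$. In the irreducible module $L_\nu$ of highest weight $\nu$, the singular vectors form a line, which is the weight space of weight $\nu$. No weight of $L_\nu$ has the form $\nu+\varepsilon_a-\varepsilon_b$ with $a<b$.

The group $S_n$ acts on $U^{\otimes n}$ *on the right* by permuting the factors. Schur–Weyl duality [W] states that
$$
U^{\otimes n}\cong\bigoplus_\nu L_\nu\otimes V_\nu ,
$$
where $\nu$ runs over the partitions of $n$ with at most $N$ parts, and $V_\nu$ is made a right module through $\sigma\mapsto\sigma^{-1}$. Thus the singular vectors of weight $\nu$ in $U^{\otimes n}$ form a copy of $V_\nu$. Also $U^{\otimes l}F_\Lambda\cong L_\lambda$ when $\lambda'_1\le N$.

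&nbsp;

**§2.** Put $n=l+m$. Take a standard tableau $\mathrm M$ of shape $\mu$, with contents $d_1,\dots,d_m$. A bar over an element of $\mathbb CS_m$ will mean that it acts on the numbers $l+1,\dots,n$. Set
$$
F=F_\Lambda\overline F_{\mathrm M},\qquad
R_p=\Bigl(1-\frac{\sigma_{p,l+m}}{u+c_p-d_m}\Bigr)\cdots\Bigl(1-\frac{\sigma_{p,l+1}}{u+c_p-d_1}\Bigr).
$$
As in [N2, §2], the space $W$ is the left ideal $\mathbb CS_nF$, and $J$ is defined as right multiplication by $R=R_1\cdots R_l$. We shall see in a moment that this preserves $W$.

For subsets $A,B\subset\{1,\dots,l\}$ put
$$
T_A=\sum_{\varphi}\ \prod_{q\in A}\sigma_{q,\varphi(q)},\qquad
G_B=\sum_{\sigma}u^{\operatorname{cyc}(\sigma)}\sigma .
$$
Here $\varphi$ runs over the injections $A\to\{l+1,\dots,n\}$ and $\sigma$ over the permutations of $B$. The number $\operatorname{cyc}(\sigma)$ counts the cycles of $\sigma$ in $B$, including fixed points. In particular $T_\varnothing=G_\varnothing=1$. For $p=0,\dots,l$ define
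$$
C_p=\sum_{A\sqcup B=\{1,\dots,p\}}(-1)^{|A|}\,G_BT_A . \tag{3}
$$
Then $C_0=1$. Conjugation merely relabels the numbers, so
$$
C_p\ \text{ commutes with the Young subgroup }\ S_p\times S_{l-p}\times S_m . \tag{4}
$$
Finally, for $p=1,\dots,l$ let $Y_p=\sigma_{p,l+1}+\dots+\sigma_{p,n}$.

**Proposition 1:** *we have $FC_p=FC_{p-1}(u+c_p-Y_p)$ for $p=1,\dots,l$.*

*Proof.* Let $A\sqcup B=\{1,\dots,p-1\}$. Then
$$
G_{B\cup\{p\}}=\Bigl(u+\sum_{q\in B}\sigma_{qp}\Bigr)G_B,\qquad
T_AY_p=T_{A\cup\{p\}}+\sum_{q\in A}\sigma_{qp}\,T_A . \tag{5}
$$
The first equality says that $p$ either forms a new cycle or is inserted into an old one. For the second, let $\pi$ be the term of $T_A$ given by $\varphi$, and let $r>l$. If $r\notin\varphi(A)$, then $\pi\sigma_{pr}$ is the term given by extending $\varphi$ by $p\mapsto r$. If $r=\varphi(q)$, then $\pi\sigma_{pr}=\sigma_{qp}\pi$.

Since $G_B$ commutes with $\sigma_{qp}$ for $q\in A$, the equalities (5) give
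$$
G_{B\cup\{p\}}T_A-G_BT_{A\cup\{p\}}=G_BT_A(u-Y_p)+X_p\,G_BT_A .
$$
Summing with the signs $(-1)^{|A|}$ yields $C_p=C_{p-1}(u-Y_p)+X_pC_{p-1}$. Multiply by $F$ on the left and use (1). $\square$

**Proposition 2:** *we have $(u+c_1)\cdots(u+c_l)\,FR=FC_l=C_lF$.*

*Proof.* Fix $p$, and write $t=u+c_p$, $s_q=\sigma_{p,l+q}$ and $f_q=1-s_q/(t-d_q)$. We claim that if $x\in\mathbb CS_n$ satisfies $x\overline X_r=d_rx$ for all $r\le q$, then
$$
x\,f_q\cdots f_1=x\Bigl(1-\frac{s_1+\dots+s_q}{t}\Bigr). \tag{6}
$$
This is trivial for $q=0$. As $f_q$ commutes with $\overline X_1,\dots,\overline X_{q-1}$, the claim for $q-1$ applies to $xf_q$. Using $s_q(s_1+\dots+s_{q-1})=\overline X_qs_q$, we find that the left side of (6) equals
$$
xf_q\Bigl(1-\frac{s_1+\dots+s_{q-1}}t\Bigr)
=x\Bigl(1-\frac{s_1+\dots+s_{q-1}}t-\frac{s_q}{t-d_q}+\frac{d_qs_q}{t(t-d_q)}\Bigr),
$$
which is the right side.

By (1) and (4) we may take $x=FC_{p-1}$ and $q=m$ in (6). Proposition 1 then gives $(u+c_p)FC_{p-1}R_p=FC_p$. Apply this for $p=1,\dots,l$. The equality $FC_l=C_lF$ follows from (4). $\square$

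Hence $J$ preserves $W$. Let $Z_\nu\in\mathbb CS_n$ be the central idempotent attached to $\nu$. For any number $P$, Proposition 2 shows that $J$ acts on the isotypic component $Z_\nu W$ as $P/\prod_p(u+c_p)$ if and only if
$$
Z_\nu F\,(C_l-P)=0. \tag{7}
$$
This condition does not depend on the choice of $\Lambda$ and $\mathrm M$. Indeed, by (4) the elements $x\in\mathbb C[S_l\times S_m]$ with $Z_\nu x(C_l-P)=0$ form a two-sided ideal, and all choices of $F$ generate the same two-sided ideal.

&nbsp;

**§3.** Let $a_1,\dots,a_{\lambda'_1}$ be distinct positive integers, in any order, such that
$$
\gamma=\mu+\sum_i\lambda_i\,\varepsilon_{a_i}
$$
is a partition. Then $V_\gamma$ occurs in $W$ by the Littlewood–Richardson rule [M, I.9]. To get an admissible filling of $\gamma/\mu$, write in the $j$-th box from the right in row $a$ the number of rows $b\le a$ with $\gamma_b-\mu_b\ge j$. The multiplicity is one, as will also follow from Proposition 4.

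Take $N=\gamma'_1$, and identify $V_\gamma$ with the space of singular vectors of weight $\gamma$ in $U^{\otimes n}$. Put $L=U^{\otimes m}F_{\mathrm M}\cong L_\mu$. The subspace
$$
V=V_\gamma\overline F_{\mathrm M}\subset U^{\otimes l}\otimes L
$$
is preserved by $S_l$ and by all $Y_p$ and $C_p$, since these commute with $\overline F_{\mathrm M}$. Expand any $v\in V$ as
$$
v=\sum_k e_{k_1}\otimes\dots\otimes e_{k_l}\otimes v(k),\qquad v(k)\in L,
$$
over the words $k=(k_1,\dots,k_l)$ in the letters $1,\dots,N$. The coefficient $v(k)$ has weight $\gamma-\varepsilon_{k_1}-\dots-\varepsilon_{k_l}$. Call $k$ *leading* if this weight is $\mu$, that is, if each $a_i$ occurs in $k$ exactly $\lambda_i$ times.

Write $k[p\to b]$ for the word $k$ with its $p$-th letter replaced by $b$. Write $k^{pq}$ for the word $k$ with its $p$-th and $q$-th letters exchanged, so that $(v\sigma_{pq})(k)=v(k^{pq})$.

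**Proposition 3:** *let $v\in V$.*

(i) *If $v\ne0$, then $v(k)\ne0$ for some leading word $k$.*

(ii) *If $k$ is leading and $k_p=a$, then*
$$
(vY_p)(k)=(\mu_a-a+1)\,v(k)-\sum_{q:\ k_q<a}v(k^{pq}). \tag{8}
$$

*Proof.* The singularity of $v$ means that for every word $k$ and all $b<a$,
$$
E_{ba}\,v(k)=-\sum_{q:\ k_q=b}v(k[q\to a]). \tag{9}
$$

(i) Among the words with $v(k)\neq0$, choose one with the largest sum of letters. By (9) the vector $v(k)\in L$ is singular, so it has weight $\mu$.

(ii) The flip of $U\otimes U$ equals $\sum_{a,b}E_{ab}\otimes E_{ba}$. Hence
$$
(vY_p)(k)=\sum_{b=1}^N E_{ba}\,v(k[p\to b]).
$$
The terms with $b>a$ vanish, because $v(k[p\to b])$ has weight $\mu+\varepsilon_a-\varepsilon_b$. The term with $b=a$ is $\mu_av(k)$. For each of the $a-1$ values $b<a$, equation (9) applied to $k[p\to b]$ shows that the term is $-v(k)-\sum_{q:\,k_q=b}v(k^{pq})$. Adding these gives (8). $\square$

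Now let $\Lambda$ be the column tableau. Regard a word $k$ as a filling of $\lambda$, with $k_p$ in the box where $\Lambda$ has $p$. Define $\kappa$ to be the filling whose $j$-th column consists of $a_1,\dots,a_{\lambda'_j}$ *arranged in decreasing order from the top*. This is a leading word, and a letter present in one of its columns is present in every column further left. For instance, if $\lambda=(3,2,1)$ and $(a_1,a_2,a_3)=(2,1,3)$, then
$$
\Lambda=\begin{matrix}1&4&6\\2&5&\\3&&\end{matrix}
\qquad\qquad
\kappa=\begin{matrix}3&2&2\\2&1&\\1&&\end{matrix}
$$

**Proposition 4:** *if $v\in V_\gamma F$ is non-zero, then $v(\kappa)\ne0$.*

*Proof.* Since $V_\gamma F\subset V$, there is a leading word $k$ with $v(k)\ne0$. By (2) no column of $k$ repeats a letter. So the first column uses each of $a_1,\dots,a_{\lambda'_1}$ once. Only the letters $a_1,\dots,a_{\lambda'_2}$ are then left, so the second column uses each of them once, and so on. Thus $k$ differs from $\kappa$ by permutations within columns, and $v(\kappa)=\pm v(k)$. $\square$

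The coefficient $v(\kappa)$ lies in the highest weight line of $L$. Hence $\dim V_\gamma F$, which is the multiplicity of $V_\gamma$ in $W$, is at most one.

&nbsp;

**§4.** We can now prove the main result, for every partition $\gamma$ of the form described in §3.

**Theorem 1 ([N2]):**
$$
r_\gamma(z,w)=\prod_{(i,j)\in\lambda}\frac{z-w-\lambda'_j-\mu_{a_i}+a_i+j-1}{z-w-i+j}\,.
$$

*Proof.* Let $P(u)$ be the product of the numerators. By (7) and the remark after it, it suffices to take the column tableau $\Lambda$ and to show that $vC_l=P(u)v$ for all $v\in V_\gamma F$.

Put $v_p=vC_p\in V$. By Proposition 1,
$$
v_p=v_{p-1}(u+c_p-Y_p).
$$
By (2) and (4), the vector $v_{p-1}$ changes sign under the exchange of two positions in one column, provided that both are $<p$ or both are $\ge p$. In particular, $v_{p-1}(k)=0$ if $k$ has equal letters in two such positions.

Let $p$ occupy the box $(i,j)$, and put $a=\kappa_p$. We apply (8) to $v_{p-1}$ and $\kappa$. A position $q$ with $\kappa_q=b<a$ is of one of three kinds.

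1. *It lies to the left of column $j$.* Then the column of $q$ contains the letter $a$, at some position $r$. The word $\kappa^{pq}$ has $a$ at both positions $q,r<p$. So $v_{p-1}(\kappa^{pq})=0$.

2. *It lies to the right of column $j$.* Then column $j$ contains the letter $b$, at some position $r$, and $r>p$ because $b<a$. The word $\kappa^{pq}$ has $b$ at both positions $p,r\ge p$. So again $v_{p-1}(\kappa^{pq})=0$.

3. *It lies in column $j$.* These $q$ are exactly the $\lambda'_j-i$ positions below $p$. For each of them $v_{p-1}(\kappa^{pq})=-v_{p-1}(\kappa)$.

Thus $(v_{p-1}Y_p)(\kappa)=(\mu_a-a+1+\lambda'_j-i)\,v_{p-1}(\kappa)$. Since $c_p=j-i$, we obtain
$$
v_p(\kappa)=(u-\lambda'_j-\mu_a+a+j-1)\;v_{p-1}(\kappa). \tag{10}
$$
As $p$ runs through column $j$, the letter $a$ runs through $a_1,\dots,a_{\lambda'_j}$. So (10) gives $(vC_l)(\kappa)=P(u)\,v(\kappa)$. The vector $vC_l-P(u)v$ lies in $V_\gamma F$, because $C_l$ commutes with $F$. Its coefficient at $\kappa$ vanishes, so it is zero by Proposition 4. $\square$

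&nbsp;

**§5.** Let $b_1,\dots,b_{\lambda_1}$ be distinct positive integers, in any order, such that $\mu'+\sum_j\lambda'_j\,\varepsilon_{b_j}$ is a partition. Denote this partition by $\delta'$ and its conjugate by $\delta$.

**Theorem 2 ([N2]):** *the module $V_\delta$ occurs in $W$ once, and*
$$
r_\delta(z,w)=\prod_{(i,j)\in\lambda}\frac{z-w+\lambda_i+\mu'_{b_j}-i-b_j+1}{z-w-i+j}\,.
$$

*Proof.* The automorphism $\sigma\mapsto\operatorname{sgn}(\sigma)\sigma$ of $\mathbb CS_n$ sends $Z_\delta$ to $Z_{\delta'}$, and $F$ to its analogue for the transposed tableaux. Transposing negates all contents, so $R$ is sent to its analogue for the transposed tableaux and the parameter $-u$. Hence the results of §§3–4, applied to $\lambda'$, $\mu'$ and $\gamma=\delta'$, give multiplicity one and
$$
r_\delta(z,w)=\prod_{(j,i)\in\lambda'}\frac{-u-\lambda_i-\mu'_{b_j}+b_j+i-1}{-u-j+i}\,.\qquad\square
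$$

&nbsp;

**§6.** To deduce the Corollary, take $a_i=i$ and $b_j=j$. By Theorems 1 and 2, the ratio in question is the product of the fractions
$$
\frac{u-\lambda'_j-\mu_i+i+j-1}{u+\lambda_i+\mu'_j-i-j+1} \tag{11}
$$
over all $(i,j)\in\lambda$. It remains to discard the boxes outside $\mu$. In [N2] this is done by induction; we count the steps of a walk instead.

**Proposition 5:** *the fractions (11) with $(i,j)\in\lambda\setminus\mu$ have product $1$.*

*Proof.* Fix $t\in\mathbb Z$. We show that $u+t$ occurs equally often as a numerator and as a denominator.

For $s\in\mathbb Z$ let $\rho_\lambda(s)$ be the number of $i\ge1$ with $\lambda_i-i\ge s$. The numbers $\lambda_i-i$ and $j-1-\lambda'_j$, for $i,j\geq 1$, label the vertical and horizontal steps of the boundary of $\lambda$. Together they list every integer exactly once [M, I.(1.7)]. We have
$$
\bigl(\rho_\lambda(s),\rho_\lambda(s+1)\bigr)=
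\begin{cases}(i,\,i-1)&\text{if } s=\lambda_i-i,\\ (\lambda'_j,\,\lambda'_j)&\text{if } s=j-1-\lambda'_j .\end{cases}
$$
The walk $D(s)=\rho_\lambda(s+t)-\rho_\mu(s)$ therefore has steps $0,\pm1$. It equals $-t$ for $s\ll0$ and $0$ for $s\gg0$. Put $h=\max(0,-t)$.

The walk rises from $s$ to $s+1$ exactly when $s+t=j-1-\lambda'_j$ and $s=\mu_i-i$ for some $i,j$. So rises correspond to the pairs $(i,j)$ for which the numerator of (11) is $u+t$. The lower end of such a step is at height
$$
\lambda'_j-i=(j-1-\mu_i)-t .
$$
Likewise, the walk falls exactly when $s+t=\lambda_i-i$ and $s=j-1-\mu'_j$. So falls correspond to the pairs for which the denominator is $u+t$, and the lower end is at height
$$
i-1-\mu'_j=(\lambda_i-j)-t .
$$
In both cases the lower end is at height at least $h$ if and only if $(i,j)\in\lambda\setminus\mu$. We are thus counting the rises and falls of $\max(D(s),h)$. This walk starts and ends at $h$, so the two counts agree. $\square$

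&nbsp;

**§7.** The paper [N2] ends by deriving the classical formula $\dim V_\lambda=l!/h_\lambda$, where $h_\lambda$ is the product of the hook-lengths of $\lambda$. That derivation uses the fusion procedure once more. Here it is enough to put $u=0$; compare the evaluation of quantum immanants in [O, §5].

Take $\mu=\lambda$, $\mathrm M=\Lambda$ and $a_i=i$. Let $\xi\in U^{\otimes l}F_\Lambda$ be a singular vector of norm one for the standard Hermitian product. Then $v=\xi\otimes\xi$ lies in $V_\gamma F$. The equality $vC_l=P(u)v$ of §4 is polynomial in $u$, so it holds at $u=0$. There $C_l=(-1)^lT_{\{1,\dots,l\}}$ by (3), while $P(0)=(-1)^lh_\lambda$.

The terms of $T_{\{1,\dots,l\}}$ are the conjugates by $S_l$ of the flip of $U^{\otimes l}\otimes U^{\otimes l}$. Therefore
$$
\sum_{\sigma\in S_l}\xi\sigma\otimes\xi\sigma^{-1}=h_\lambda\;\xi\otimes\xi .
$$
Take the inner product with $\xi\otimes\xi$. Since $\xi$ generates a copy of $V_\lambda$, Schur's orthogonality relations give
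$$
h_\lambda=\sum_{\sigma\in S_l}|\langle\xi\sigma,\xi\rangle|^2=\frac{l!}{\dim V_\lambda}\,.
$$

&nbsp;
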